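\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sR}{\mathscr{R}}

\begin{document}

\title{Fusion rings of untwisted and twisted affine Lie algebras are complete intersections}
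\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teleman's vanishing theorem for Lie algebra homology presents the fusion ring of a simple Lie algebra of rank $r$ as a quotient of its representation ring $\bz[x_1,\dots,x_r]$. Similar quotients occur in the work of Hong and Kumar on twisted conformal blocks. We prove that, for every affine Lie algebra and every level, the kernel is generated by a regular sequence of length $r$. This question goes back to Gepner, and was settled before in types $A$ and $C$ and in rank two. We also show that Gepner's potential defines the untwisted fusion ring locally in every type once the Dynkin index is inverted, and we prove the closed formula for the order of the $D$-brane charge group in all types. The main step is a resolution of length $r$ over a commutative algebra of affine Demazure operators.
\end{abstract}

\maketitle

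\section{Introduction}

All Lie algebras in this paper are over $\bc$, and all character rings are over $\bz$. Let $\fg$ be a simple Lie algebra and let $c$ be a positive integer. The dimensions of the spaces of conformal blocks of level $c$ are governed by the \emph{fusion ring} $\sR_c$. Teleman's vanishing theorem \cite{Te1} shows that $\sR_c$ is the quotient of the representation ring of $\fg$ by an ideal $I_c$ defined through the affine Weyl group. The Verlinde formula follows from this (cf.\ \cite[Chapter 4]{Ku}).

Now let $\sigma$ be a standard automorphism of $\fg$ (cf.\ \S\ref{kac}). Hong and Kumar conjectured a twisted analogue of the vanishing theorem \cite{HK1}, and proved it under restrictions on the weights \cite{HK2}. Its purpose is to identify the twisted fusion rules with multiplication in a ring
\[ \sR_{c,\sigma}=R/I_{c,\sigma},\qquad R=\bz[x_1,\dots,x_r], \]
where $R$ is the representation ring of $\fg^\sigma$ and $r$ is the rank of $\fg^\sigma$. These rings were introduced by Hong \cite{Ho}, and $\sR_{c,1}=\sR_c$. The twisted Verlinde formula was obtained by other methods by Deshpande and Mukhopadhyay \cite{DM}.

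These results describe the ideal by an infinite spanning set, or by its complex zeros. They leave open how many relations the fusion ring has. At least $r$ are needed. In type $A$, Gepner \cite{Ge} found that $I_c$ is generated by the $r$ partial derivatives of one polynomial, the \emph{fusion potential}, and he conjectured that fusion rings always have such a description. Type $C$ was treated in \cite{BMRS,GS}. Over $\bc$ the fusion ring is semisimple, so the real question is over $\bz$.

Bouwknegt and Ridout \cite{BR} established these two presentations over $\bz$, and showed that potentials of the same shape fail in the other types. Braun's computation of the twisted $K$-theory of Lie groups \cite{Br} takes as a hypothesis that $r$ relations suffice. Generators were studied further by Boysal and Kumar \cite{BK}, by H.~H.~Andersen and Stroppel \cite{AS}, and by Douglas \cite{D2,D3}, who bounded their number independently of the level. T.~B.~Andersen \cite{An} proved that two generators suffice in rank two. To my knowledge the other cases were open. The main result of this paper is Theorem \ref{main}.

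\vskip1ex\noindent
{\bf Theorem A.} {\it For every simple Lie algebra $\fg$, every standard automorphism $\sigma$ and every $c\geq1$, the ideal $I_{c,\sigma}\subset\bz[x_1,\dots,x_r]$ is generated by a regular sequence of length $r$.}
\vskip1ex

The proof is uniform in the type. We construct a commutative $R$-algebra $A$ and an ideal $\fa\subset A$, both independent of $c$, such that $A/\fa=R$ and every $I_{c,\sigma}$ is the image of $\fa$ under a homomorphism $A\to R$. The triangulation of Euclidean space by alcoves gives a projective resolution of $A/\fa$ of length $r$. Since $A$ is commutative, this bounds the embedding dimension by $r$ in every characteristic. Thus $I_{c,\sigma}/I_{c,\sigma}^2$ has $r$ generators, and a theorem of Mohan Kumar and Mandal finishes the proof.

The ingredients have the following origins. The algebra $A$ is the spherical subalgebra of the ring of Demazure operators of Kostant and Kumar \cite{KK}, taken at level zero as in \cite{LSS}. For $\sigma=1$ it is the equivariant $K$-homology of the affine Grassmannian, studied in \cite{BFM}. Viewing the complex Verlinde algebra as the intersection of two sections of its spectrum is an idea of Teleman (cf.\ \cite{Te2}). Douglas \cite{D1} used the non-equivariant ring $K_*(\Omega G)$ in a similar way to compute twisted $K$-homology. Complexes built from the faces of the alcove resolve the fusion ring over $R$ in \cite{D2,Me}. The new step is to use such a complex over $A$, and to read off the number of relations from its length.

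The next result (cf.\ Theorems \ref{jacobian} and \ref{potential}) concerns potentials. Put $\kappa=c+\check h$, where $\check h$ is the dual Coxeter number of $\fg$.

\vskip1ex\noindent
{\bf Theorem B.} {\it Let $\sigma=1$.

{\rm(a)} If $r\geq3$, then $I_c$ has generators $f_1,\dots,f_r$ whose Jacobian matrix is symmetric modulo $I_c$, with determinant $\pm\sum_\lambda\chi_\lambda\chi_{\lambda^*}$ modulo $I_c$. The sum is over the dominant weights of level at most $c$.

{\rm(b)} Let $\fg$ be different from $C_r$, $r\geq 2$. Let $\sum m_\nu e^\nu$ be the character of a smallest nontrivial representation, and let $d$ be its Dynkin index. Then $\sR_c[1/d]$ is a direct factor of the Jacobi ring over $\bz[1/d]$ of the potential $\kappa^{-1}\sum m_\nu e^{\kappa\nu}$. It is the whole Jacobi ring of a potential in $r+2$ variables.}
\vskip1ex

Finally, regard $\bz$ as an $R$-module through the dimension, and let $h$ be the Coxeter number of $\fg$. We prove the following (cf.\ Theorem \ref{charge}).

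\vskip1ex\noindent
{\bf Theorem C.} {\it For every $j\geq0$,
\[ \Tor_j^R(\sR_{c,\sigma},\bz)\simeq(\bz/n\bz)^{\binom{r-1}{j}},\qquad n=\frac{\kappa}{\gcd(\kappa,y)} . \]
Here $y=\lcm(1,\dots,h-1)$, except that $y=\frac12\lcm(1,\dots,2r)$ when $\fg$ is of type $C_r$.}
\vskip1ex

For $\sigma=1$ these groups give the twisted $K$-theory of the compact simply connected group \cite{Br,D1}, and $\bz/n\bz$ is its group of $D$-brane charges. The formula for $n$ was proposed in \cite{BDR}. Douglas \cite{D1} determined the shape of the twisted $K$-homology in general, and computed $n$ for the classical groups and $G_2$. I know of no earlier proof of the formula for $F_4$, $E_6$, $E_7$ and $E_8$. The independence of $\sigma$ was found in \cite{GG}.

The generators in Theorem A are not explicit. I do not decide whether a potential exists at the primes dividing $d$, or globally in $r$ variables. The vanishing conjecture of \cite{HK1} is neither used nor proved here.

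\section{Preliminaries}

\subsection{Kac--Moody theory}\label{kac}

Following \cite{HK2}, call $\sigma$ \emph{standard} if it is one of the following: the identity; a nontrivial diagram automorphism, with $\fg$ not of type $A_{2n}$; or the automorphism of order $4$ of $A_{2n}$ defined there, for which $\fg^\sigma$ is of type $C_n$. Every affine Lie algebra is of the form $\hat L(\fg,\sigma)$ with $\sigma$ standard.

Let $P\supset Q$ be the weight and root lattices of $\fg^\sigma$. Let $W$ be its Weyl group, $\alpha_1,\dots,\alpha_r$ its simple roots, and $\rho$ half the sum of its positive roots. Define $\vartheta\in P$ by
\[ \vartheta=\begin{cases}\text{the highest root},&\text{if }\sigma=1,\\ \text{half the highest root},&\text{if $\sigma$ has order }4,\\ \text{the highest short root},&\text{otherwise.}\end{cases} \]
Let $\check\vartheta$ be the multiple of the corresponding coroot with $\langle\vartheta,\check\vartheta\rangle=2$, and let $s_\vartheta\in W$ be the corresponding reflection. Then $\langle P,\check\vartheta\rangle\subset\bz$ and $\langle\rho,\check\vartheta\rangle=\check h-1$. Put $\alpha_0=-\vartheta$ and $\check\alpha_0=-\check\vartheta$.

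Let $M\subset P$ be the lattice spanned by $W\vartheta$. Let $W_a=M\rtimes W$, and write $\tau_\beta$ for the translation by $\beta\in M$. We use the following standard facts (cf.\ \cite[Chapter 6]{Ka}). The group $W_a$ is a Coxeter group with generators $s_0=\tau_\vartheta s_\vartheta,s_1,\dots,s_r$. The simplex
\[ \mathcal A=\{x\in P\otimes\mathbb R:\ \langle x,\check\alpha_i\rangle\geq0\ (1\leq i\leq r),\ \langle x,\check\vartheta\rangle\leq1\} \]
is a fundamental domain for $W_a$, and its translates triangulate $P\otimes\mathbb R$. The stabilizer of a point of $\mathcal A$ is generated by the $s_i$ that fix it. For $J\subsetneq\{0,\dots,r\}$, the $\alpha_j,\check\alpha_j$ with $j\in J$ are the simple roots and coroots of a finite root system, with Weyl group $W_J=\langle s_j:j\in J\rangle$.

In this section $c$ is any integer with $\kappa=c+\check h\geq1$. The dot action of $W_a$ on $P$ is
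\[ w\cdot\lambda=w(\lambda+\rho)-\rho\quad(w\in W),\qquad \tau_\beta\cdot\lambda=\lambda+\kappa\beta . \]
Let $D_{c,\sigma}$ be the set of dominant weights $\lambda$ with $\langle\lambda,\check\vartheta\rangle\leq c$. Equivalently, $\lambda+\rho$ lies in the interior of $\kappa\mathcal A$. For $c\geq1$ this set parametrizes the integrable highest weight $\hat L(\fg,\sigma)$-modules of level $c$.

\subsection{The fusion ideal}

Let $S=\bz[P]$. Then $R=S^W=\bz[x_1,\dots,x_r]$, where the $x_i$ are the fundamental characters. Put $\delta=\prod_{\alpha>0}(1-e^{-\alpha})$ and $\Delta=e^\rho\delta$, and define
\[ \chi:S\to R,\qquad \chi(f)=\sum_{w\in W}w(f/\delta). \]
This map is $R$-linear and is the identity on $R$. For dominant $\lambda$, the element $\chi_\lambda=\chi(e^\lambda)$ is the irreducible character of highest weight $\lambda$.

The \emph{Kac--Walton map} $\xi:S\to\bz[D_{c,\sigma}]$ sends $e^\lambda$ to $\sgn(w)[w\cdot\lambda]$ if $w\cdot\lambda\in D_{c,\sigma}$ for some $w\in W_a$, and to $0$ otherwise. Define
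\[ I_{c,\sigma}=R\cap\ker\xi,\qquad \sR_{c,\sigma}=R/I_{c,\sigma}. \]
Let $S_i\subset S$ be the subgroup fixed by the dot action of $s_i$. Let $T=\Hom(P,\bc^*)$, and put
\[ T_\kappa=\{t\in T: e^{\kappa\beta}(t)=1\text{ for all }\beta\in M\}. \]
An element $t\in T$ is \emph{regular} if $\Delta(t)\neq0$. The following lemma is well known.

\begin{lemma}\label{basic}
{\rm(a)} We have $\ker\xi=\sum_{i=0}^rS_i$ and $\xi\circ\chi=\xi$.

{\rm(b)} The subgroup $I_{c,\sigma}$ equals $\chi(S_0)$ and is an ideal of $R$. The $\chi_\lambda$ with $\lambda\in D_{c,\sigma}$ form a $\bz$-basis of $\sR_{c,\sigma}$.

{\rm(c)} Evaluation identifies $\sR_{c,\sigma}\otimes\bc$ with the ring of functions on $T_\kappa^{\rm reg}/W$.
\end{lemma}

\begin{proof}
(a) The group $S_i$ is spanned by the sums $e^\lambda+e^{s_i\cdot\lambda}$ and by the $e^\lambda$ with $s_i\cdot\lambda=\lambda$. So $S_i\subset\ker\xi$. Modulo $\sum S_i$, each $e^\lambda$ equals $\pm e^\mu$ with $\mu+\rho\in\kappa\mathcal A$, and $e^\mu\equiv0$ unless $\mu\in D_{c,\sigma}$. This gives the first equality. The same argument for $W$ gives $\ker\chi=\sum_{i\geq1}S_i$. Since $\chi(f)-f\in\ker\chi$, the second equality follows.

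(b) If $f\in R\cap\sum S_i$, then $f=\chi(f)\in\chi(S_0)$. Conversely $\xi\chi(S_0)=\xi(S_0)=0$. As $S_0$ is an $R$-submodule of $S$, the group $\chi(S_0)$ is an ideal. Finally, $\xi(\chi_\lambda)=[\lambda]$ for $\lambda\in D_{c,\sigma}$.

(c) By (a), multiplication by $e^\rho$ identifies $\sR_{c,\sigma}\otimes\bc$ with the largest quotient of $\bc[P/\kappa M]$ on which $W$ acts by the sign. The ring $\bc[P/\kappa M]$ is the ring of functions on $T_\kappa$. After antisymmetrizing, we see that $f\mapsto\Delta f$ identifies $\sR_{c,\sigma}\otimes\bc$ with the anti-invariant functions on $T_\kappa$. Now $T$ is the maximal torus of a simply connected group. So each non-regular element is fixed by a reflection, and $W$ acts freely on the regular elements. This proves (c).
\end{proof}

It is convenient to restate (b) without the shift by $\rho$. For $u\in S$ put
\[ \mathsf J(u)=\chi(e^{-\rho}u)=\Delta^{-1}\sum_{w\in W}\sgn(w)\,w(u),\qquad \tilde s(u)=e^{\kappa\vartheta}s_\vartheta(u). \]
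Then
\begin{equation}\label{unshifted} I_{c,\sigma}=\mathsf J(S^{\tilde s}). \end{equation}

\subsection{Results from commutative algebra}

By the theorem of Quillen and Suslin, finitely generated projective $R$-modules are free. We also need the following two theorems.

\begin{theorem}[Mohan Kumar \cite{MK}; Mandal {\cite[Theorem 1.2]{Ma}}]\label{mandal}
Let $B$ be a Noetherian ring and let $I\subset B[x]$ be an ideal containing a monic polynomial. Suppose that $I=(g_1,\dots,g_r)+I^2$ and $r\geq\dim(B[x]/I)+2$. Then $I=(f_1,\dots,f_r)$ for some $f_i\equiv g_i \pmod{I^2}$.
\end{theorem}

Write $\Jac(f)$ for the matrix $(\partial f_i/\partial x_j)$.

\begin{theorem}[Tate {\cite[Appendix]{MR}}]\label{tate}
Let $f_1,\dots,f_r$ be a regular sequence in $R$, and suppose that $B=R/(f_1,\dots,f_r)$ is a free $\bz$-module of finite rank. Then $\Hom_\bz(B,\bz)$ is a free $B$-module of rank one. It has a generator $\psi$ with $\Tr_{B/\bz}=\det\Jac(f)\cdot\psi$.
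\end{theorem}

The next lemma is Serre's lower bound for Betti numbers. We include a proof because we shall use it without a Noetherian hypothesis.

\begin{lemma}\label{serre}
Let $B=k\oplus\fm$ be an augmented commutative algebra over a field $k$. If $\dim_k\fm/\fm^2\geq n$, then $\Tor^B_n(k,k)\neq0$.
\end{lemma}

\begin{proof}
Choose $b_1,\dots,b_n\in\fm$, and linear forms $\ell_i$ on $\fm$ that vanish on $\fm^2$, with $\ell_i(b_j)=\delta_{ij}$. The groups $\Tor^B_*(k,k)$ are the homology of the reduced bar complex $\fm^{\otimes *}$, whose differential is the alternating sum of the products of adjacent factors. Since $B$ is commutative,
\[ \sum_{\pi\in\mathfrak S_n}\sgn(\pi)\,b_{\pi(1)}\otimes\dots\otimes b_{\pi(n)} \]
is a cycle. The form $\ell_1\otimes\dots\otimes\ell_n$ vanishes on boundaries and takes the value $1$ on this cycle.
\end{proof}

\section{The complete intersection theorem}

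\subsection{Demazure operators}

Let $L$ be the fraction field of $S$, and let $K=L^W$ be the fraction field of $R$. Let $W_a$ act on $L$ through $W$, and form the twisted group ring $\bL=L\rtimes W_a$. The field $L$ and the translations generate a commutative subring $L[M]$, and $\bL=\bigoplus_{w\in W}L[M]\,w$. The subring $L[M]^W$, which contains $R$, is central.

For $0\leq i\leq r$ define
\[ Y_i=(1-e^{-\alpha_i})^{-1}(1-e^{-\alpha_i}s_i)\in\bL . \]
A direct calculation gives
\begin{equation}\label{leibniz} Y_i^2=Y_i,\qquad Y_if=s_i(f)\,Y_i+\frac{f-s_i(f)}{1-e^{-\alpha_i}}\quad(f\in S), \end{equation}
and the last fraction lies in $S$.

For $J\subsetneq\{0,\dots,r\}$, the ring $L\rtimes W_J$ acts faithfully on $L$. The $Y_j$ with $j\in J$ act as the Demazure operators of a finite root system. So the $Y_i$ satisfy the braid relations \cite{De}, and we may define $Y_w$ for $w\in W_a$ by any reduced word.

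Each $Y_w$ is an $L$-linear combination of elements $v\leq w$ in the Bruhat order, with a nonzero coefficient at $w$. Hence the $Y_w$ form a basis of $\bL$ over $L$, on either side. By \eqref{leibniz}, the groups
\[ \bH=\bigoplus_{w\in W_a}\bz Y_w,\qquad \bY=\bigoplus_{w\in W_a}Y_wS \]
are subrings of $\bL$. Multiplication identifies $\bH\otimes_\bz S$ with $\bY$. In particular $\bY$ is free as a left $\bH$-module and as an $R$-module, and $K\otimes_R\bY=\bL$.

For $J\subsetneq\{0,\dots,r\}$, let $w_J$ be the longest element of $W_J$. The element $E_J=Y_{w_J}$ is an idempotent, and $E_JY_j=E_J$ for $j\in J$. Put $E=E_{\{1,\dots,r\}}$. By Demazure's character formula \cite{De}, $E=\sum_{w\in W}w\,\delta^{-1}$. So $E$ acts on $S$ as $\chi$, and
\begin{equation}\label{sandwich} wE=E\quad(w\in W),\qquad EfE=\Big(\sum_{w\in W}w(f/\delta)\Big)E\quad(f\in L[M]). \end{equation}

\begin{lemma}\label{dual}
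There are $R$-bases $\{a_j\}$ and $\{b_j\}$ of $S$ with $\chi(b_ia_j)=\delta_{ij}$. They satisfy $\sum_ja_jEb_j=1$ in $\bY$.
\end{lemma}

\begin{proof}
Steinberg \cite[\S2]{St} constructs an $R$-basis $\{a_j\}$ of $S$ for which $\det(w(a_j))_{w,j}$ is $\delta^{|W|/2}$ times a unit of $S$. The matrix $(\chi(a_ia_j))$ has determinant $\det(w(a_j))^2/\prod_ww(\delta)$. This is a unit of $S$, hence of $R$. So the dual basis $\{b_j\}$ exists. We have $\sum_ja_j\chi(b_jf)=f$ for all $f\in S$, and so $\sum a_jEb_j$ acts on $L$ as the identity. The action of $L\rtimes W$ on $L$ is faithful, which proves the lemma.
\end{proof}

\subsection{The spherical subalgebra}

Let $A=E\bY E$. It is an $R$-algebra with unit $E$.

\begin{lemma}\label{spherical}
{\rm(a)} The map $z\mapsto zE$ is an isomorphism $L[M]^W\to K\otimes_RA$. The ring $A$ is commutative, and is projective as an $R$-module.

{\rm(b)} For each $J$, the right $A$-module $E_J\bY E$ is finitely generated and projective.
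\end{lemma}

\begin{proof}
(a) The $R$-module $A$ is a direct summand of $\bY$. So it is projective and embeds in $K\otimes_RA=E\bL E$. By \eqref{sandwich}, $E\bL E=E\,L[M]\,E=L[M]^WE$. The coefficient of $1\in W$ in $zE$ is $z\delta^{-1}$, so the map is injective.

(b) Let $m=|W|$. Consider the $A$-linear maps $\bY E\to A^m$, $x\mapsto(Eb_jx)_j$, and $A^m\to\bY E$, $(z_j)\mapsto\sum a_jz_j$. Their composite is the identity, by Lemma \ref{dual}. So $\bY E$ is finitely generated and projective, and $E_J\bY E$ is a direct summand of it.
\end{proof}

\subsection{Chain complex}

Let $\bH$ act on $\bz$ with every $Y_w$ acting as $1$, and put
\[ N=\bz\otimes_\bH\bY=\bY\Big/\sum_{i=0}^r(1-Y_i)\bY . \]
This right $\bY$-module is free of rank one over $S$, on the class $v$ of $1$. We have $vE=v$. So $vfE=vEfE=v\chi(f)$ for $f\in S$, and $NE=vR$. The action of $A$ on $NE$ is therefore given by an $R$-algebra homomorphism $\varepsilon:A\to R$. Define
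\[ \fa=\ker\varepsilon=\{a\in A: va=0\}. \]
Thus $A=R\oplus\fa$, and $NE\simeq A/\fa$.

\begin{proposition}\label{resolution}
The $A$-module $A/\fa$ has a resolution of length $r$ by finitely generated projective $A$-modules.
\end{proposition}

\begin{proof}
Let $J\subsetneq\{0,\dots,r\}$. Write $w\in W_a$ as $w'w''$, with $w'\in W_J$ and $w''$ the shortest element of $W_Jw$. Then $E_JY_w=E_JY_{w''}=Y_{w_Jw''}$. Hence $E_J\bH$ is the free abelian group on the cosets $W_J\backslash W_a$. For $J\subset J'$, left multiplication by $E_{J'}$ maps $E_J\bH$ to $E_{J'}\bH$, and it is the natural projection of cosets.

Let $\mathcal A_J$ be the face of $\mathcal A$ fixed by $W_J$. It has dimension $r-|J|$. The assignment $W_Jw\mapsto w^{-1}\mathcal A_J$ is a bijection from all these cosets to the simplices of the alcove triangulation, and projection of cosets corresponds to passing to a face. Order the vertices of each simplex by their types. The simplicial chain complex then has terms
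\[ C_p=\bigoplus_{|J|=r-p}E_J\bH\qquad(0\leq p\leq r), \]
and its differentials are signed sums of left multiplications. So it is a complex of right $\bH$-modules. Since $P\otimes\mathbb R$ is contractible, it is a resolution of $\bz$.

The functor $-\otimes_\bH\bY$ is exact, because $\bY$ is free over $\bH$. Right multiplication by the idempotent $E$ is also exact. We obtain a resolution of $NE$ with terms $\bigoplus_{|J|=r-p}E_J\bY E$. Now apply Lemma \ref{spherical}(b).
\end{proof}

\begin{proposition}\label{conormal}
The ideal $\fa$ is finitely generated, and $\fa/\fa^2$ is a free $R$-module of rank $r$.
\end{proposition}

\begin{proof}
By Proposition \ref{resolution}, $A/\fa$ is finitely presented. So $\fa$ is finitely generated, and $\fa/\fa^2$ is a finitely generated $R$-module.

Let $k$ be the residue field of a prime of $R$. Put $B=A\otimes_Rk$ and $\fm=\fa\otimes_Rk$. Then $B=k\oplus\fm$ and $\fm/\fm^2=(\fa/\fa^2)\otimes_Rk$. The augmented resolution of Proposition \ref{resolution} is a bounded exact complex of projective $R$-modules, by Lemma \ref{spherical}(a). So it stays exact after tensoring with $k$, and $\Tor^B_{r+1}(k,k)=0$. By Lemma \ref{serre},
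\begin{equation}\label{bound} \dim_k(\fa/\fa^2)\otimes_Rk\leq r . \end{equation}

Now take $k=K$. By Galois descent, $B\otimes_KL=L[M]^W\otimes_KL=L[M]$. This is a Laurent polynomial ring in $r$ variables, so equality holds in \eqref{bound} for $k=K$.

For each prime $\mathfrak p$, the bound \eqref{bound} and Nakayama's lemma give a surjection $R_{\mathfrak p}^r\to(\fa/\fa^2)_{\mathfrak p}$. It becomes an isomorphism over $K$, so its kernel is zero. Thus $\fa/\fa^2$ is projective of rank $r$, and hence free.
\end{proof}

\subsection{Specialization to level $c$}

Let $\bL$ act on $L$ as follows: $L\rtimes W$ acts as usual, and $\tau_\beta$ acts as multiplication by $e^{c\beta}$. Since $s_0\cdot\lambda=s_\vartheta\lambda+(c+1)\vartheta$, we get
\[ Y_i(e^\lambda)=\frac{e^\lambda-e^{s_i\cdot\lambda}}{1-e^{-\alpha_i}}\qquad(0\leq i\leq r). \]
So $\bY$ preserves $S$. The kernel of the idempotent $Y_i$ on $S$ is $S_i$, that is,
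\begin{equation}\label{kernel} S_i=(1-Y_i)S . \end{equation}
The algebra $A$ acts on $E(S)=R$ through an $R$-algebra homomorphism
\[ \pi_c:A\to R,\qquad \pi_c(a)=a(1). \]
In terms of Lemma \ref{spherical}(a), $\pi_c$ is the substitution $\tau_\beta\mapsto e^{c\beta}$.

\begin{proposition}\label{image}
We have $I_{c,\sigma}=\pi_c(\fa)$.
\end{proposition}

\begin{proof}
If $a\in\fa$, then $a\in\sum(1-Y_i)\bY$. By \eqref{kernel} and Lemma \ref{basic}(a), $a(1)\in R\cap\ker\xi=I_{c,\sigma}$.

Conversely, let $f\in I_{c,\sigma}$. By Lemma \ref{basic}(b) and \eqref{kernel}, $f=E(1-Y_0)(g)$ for some $g\in S$. Put $a=E(1-Y_0)gE\in A$. Then $a(1)=f$. Moreover $va=0$, because $vE=v=vY_0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $c\geq1$. Then $I_{c,\sigma}/I_{c,\sigma}^2$ is a free $\sR_{c,\sigma}$-module of rank $r$, and $I_{c,\sigma}$ is generated by a regular sequence of length $r$.
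\end{theorem}

\begin{proof}
Write $I=I_{c,\sigma}$ and $\sR=R/I$. By Lemma \ref{basic}(b), $\sR$ is a nonzero free $\bz$-module of finite rank. So $\dim\sR=1$. The minimal primes of $I$ correspond to maximal ideals of $\bq[x_1,\dots,x_r]$, and so have height $r$.

By Propositions \ref{conormal} and \ref{image}, $I/I^2$ is generated by $r$ elements. By Nakayama's lemma, $I$ is generated by $r$ elements at each prime containing it. These form a regular sequence there, since $R$ is regular and $I$ has height $r$. So $I/I^2$ is locally free of rank $r$. As it has $r$ generators, it is free. We next show that $I$ itself has $r$ generators.

\vskip1ex
{\bf Case 1:} $r\geq3$. The characteristic polynomial of $x_r$ acting on $\sR$ is a monic polynomial in $x_r$ that lies in $I$. Since $r\geq\dim\sR+2$, Theorem \ref{mandal} applies.

\vskip1ex
{\bf Case 2:} $r=2$. We use Serre's construction, as in \cite{An}. The module $I$ has projective dimension one, and
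\[ \Ext^1_R(I,R)\simeq\Ext^2_R(\sR,R)\simeq\Hom_\sR(\wedge^2(I/I^2),\sR)\simeq\sR . \]
A generator of this module defines an extension $0\to R\to F\to I\to0$ with $\Ext^1_R(F,R)=0$. As $F$ has projective dimension at most one, it is projective. So $F\simeq R^2$.

\vskip1ex
{\bf Case 3:} $r=1$. The ideal $I$ is locally principal and $R$ is a unique factorization domain. So $I$ is principal.

\vskip1ex
Finally, an ideal of grade $r$ with $r$ generators in a Noetherian ring is generated by a regular sequence \cite[Theorem 125]{Kap}.
\end{proof}

With one more generator, all levels can be treated at once. This sharpens the bound of \cite{D2}.

\begin{corollary}\label{uniform}
There are $r+1$ sequences $(f_0^{(c)})_{c\geq1},\dots,(f_r^{(c)})_{c\geq1}$ in $R$, satisfying one linear recurrence with coefficients in $R$, such that $I_{c,\sigma}=(f_0^{(c)},\dots,f_r^{(c)})$ for every $c\geq1$.
\end{corollary}

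\begin{proof}
Lift a basis of $\fa/\fa^2$ to $z_1,\dots,z_r\in\fa$. The ideal $\fa/(z_1,\dots,z_r)$ is finitely generated and equal to its square, so it is principal. Hence $\fa=(z_0,z_1,\dots,z_r)$ for some $z_0$. Put $f_i^{(c)}=\pi_c(z_i)$ and apply Proposition \ref{image}.

By Lemma \ref{spherical}(a), $z_i=\sum_{\beta\in\Omega}g_{i\beta}\tau_\beta E$, with $g_{i\beta}\in L$ and $\Omega\subset M$ finite and $W$-stable. Then $f_i^{(c)}=\sum_\beta g_{i\beta}e^{c\beta}$. These sequences satisfy the recurrence with characteristic polynomial $\prod_{\beta\in\Omega}(X-e^\beta)\in R[X]$.
\end{proof}

\section{Jacobian computation}

\emph{In this section $\sigma=1$ and $c\geq1$. We write $I$, $\sR$, $D_c$ and $\theta$ for $I_{c,1}$, $\sR_{c,1}$, $D_{c,1}$ and $\vartheta$.}

Let $(\,,\,)$ be the invariant form with $(\theta,\theta)=2$. It identifies $M$ with the coroot lattice, and $P$ with the dual lattice of $M$. Put
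\[ H=\sum_{\lambda\in D_c}\chi_\lambda\chi_{\lambda^*}\in\sR, \]
and let $\phi:\sR\to\bz$ be the coefficient of $\chi_0$. We use the following facts (cf.\ \cite{Be}, \cite[\S4.2]{Ku}):
\begin{equation}\label{verlinde} \phi(\chi_\lambda\chi_{\mu^*})=\delta_{\lambda\mu}\quad(\lambda,\mu\in D_c),\qquad H(t)=\frac{|P/\kappa M|}{|\Delta(t)|^2}\quad(t\in T_\kappa^{\rm reg}). \end{equation}
By the first, $\phi$ generates the $\sR$-module $\Hom_\bz(\sR,\bz)$, and $\Tr_{\sR/\bz}=H\cdot\phi$.

\subsection{A canonical basis of $I/I^2$}

Define a symmetric $W$-equivariant biderivation of $S\otimes\bq$ by
\[ \Gamma(e^\lambda,e^\mu)=(\lambda,\mu)\,e^{\lambda+\mu}, \]
and let $G$ be the matrix $(\Gamma(x_i,x_j))$.

Let $\nabla_l$ be the derivation $e^\lambda\mapsto\langle\lambda,\check\alpha_l\rangle e^\lambda$. Put $X=(\nabla_lx_i)_{i,l}$ and $C=((\check\alpha_l,\check\alpha_m))_{l,m}$. Then $G=XC^{-1}X^T$ and $\det C=|P/M|$. The element $\det X$ is anti-invariant with highest term $e^\rho$, so it equals $\Delta$. Let $\epsilon$ be $-1$ raised to the number of positive roots. Then $\Delta^2=\epsilon|\Delta|^2$ on $T_\kappa$, and \eqref{verlinde} gives
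\begin{equation}\label{detG} \det(\kappa^{-1}G)=\epsilon H^{-1}\quad\text{in }\sR\otimes\bq . \end{equation}

\begin{lemma}\label{integral}
For $f\in I$ and $g\in R$, the image of $\kappa^{-1}\Gamma(f,g)$ in $\sR\otimes\bq$ lies in $\sR$.
\end{lemma}

\begin{proof}
By \eqref{unshifted}, $f=\mathsf J(u)$ with $\tilde s(u)=u$. Applying $\Gamma(\,\cdot\,,g)$ to $\Delta f=\sum\sgn(w)w(u)$ gives
\[ \Gamma(f,g)=\mathsf J(\Gamma(u,g))-f\,\Gamma(\Delta,g)/\Delta . \]
The last term lies in $I\otimes\bq$, since $\Gamma(\Delta,g)$ is anti-invariant.

Write $g=\sum n_\nu e^\nu$, and put $g_+=\sum_{(\nu,\theta)>0}n_\nu(\nu,\theta)e^\nu\in S$. Then
\[ \Gamma(e^{\kappa\theta},g)=\kappa\, e^{\kappa\theta}(g_+-s_\theta g_+). \]
Since $u=e^{\kappa\theta}s_\theta(u)$, the Leibniz rule gives
\[ \Gamma(u,g)=\tilde s\,\Gamma(u,g)+\kappa ug_+-\kappa\,\tilde s(ug_+). \]
So $\Gamma(u,g)-\kappa ug_+$ is fixed by $\tilde s$. By \eqref{unshifted}, $\Gamma(f,g)\equiv\kappa\,\mathsf J(ug_+)$ modulo $I\otimes\bq$.
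\end{proof}

By the lemma and the Leibniz rule, we have an $\sR$-linear map
\[ \Phi:I/I^2\to\sR^r,\qquad \Phi(f)=\big(\kappa^{-1}\Gamma(f,x_j)\big)_j . \]
For $f_1,\dots,f_r\in I$, the matrix with rows $\Phi(f_i)$ is $\Jac(f)\cdot\kappa^{-1}G$.

\begin{theorem}\label{jacobian}
The map $\Phi$ is an isomorphism. So $I/I^2$ has a unique basis $f_1,\dots,f_r$ with $\Jac(f)=\kappa G^{-1}$ over $\sR\otimes\bq$. This matrix is symmetric, and its determinant is $\epsilon H$. If $r\geq3$, the basis lifts to generators of $I$.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_r$ be a regular sequence generating $I$. By Theorem \ref{tate},
\[ \det\Jac(g)\cdot\psi=\Tr_{\sR/\bz}=H\cdot\phi, \]
where $\psi$ and $\phi$ both generate $\Hom_\bz(\sR,\bz)$. So $\det\Jac(g)$ is $H$ times a unit of $\sR$. By \eqref{detG}, the matrix of $\Phi$ in the basis $g_1,\dots,g_r$ has unit determinant. Let $f_1,\dots,f_r$ be the preimage of the standard basis of $\sR^r$. The remaining claims follow from \eqref{detG} and Theorem \ref{mandal}.
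\end{proof}

\begin{remark}{\rm
For $r\geq3$ and these generators, the Verlinde formula says that the space of conformal blocks of genus $g$ with weights $\lambda_1,\dots,\lambda_s\in D_c$ has dimension
\[ \sum_{f_1(x)=\dots=f_r(x)=0}\chi_{\lambda_1}(x)\cdots\chi_{\lambda_s}(x)\,\big(\epsilon\det\Jac(f)(x)\big)^{g-1}. \]
This has the form of the residue formula found in type $A$ by Gepner \cite{Ge} and Intriligator \cite{In}.}
\end{remark}

\subsection{Potentials}

Assume that $\fg$ is different from $C_r$, $r\geq2$. Let $U$ be a nontrivial irreducible representation of least dimension, with character $\chi_U=\sum m_\nu e^\nu$. Its Dynkin index $d$ is defined by $\sum m_\nu(\nu,a)(\nu,b)=d\,(a,b)$. It equals $1$ in type $A$; $2$ in types $B$, $D$ and $G_2$; $6$ for $F_4$ and $E_6$; $12$ for $E_7$; and $60$ for $E_8$. Put
\[ \Psi=\kappa^{-1}\sum_\nu m_\nu e^{\kappa\nu}\in\bq[x_1,\dots,x_r]. \]

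\begin{theorem}\label{potential}
The partial derivatives of $\Psi$ lie in $I$, and they form a basis of $(I/I^2)[1/d]$. Moreover, there is $g\in R'=R[1/d]$ such that
\[ R'/(\partial\Psi)\simeq\sR[1/d]\times R'/(\partial\Psi,g),\qquad R'[y,z]/(\partial\widetilde\Psi)\simeq\sR[1/d], \]
where $\widetilde\Psi=\Psi+y(gz-1)$, and $(\partial\,\cdot\,)$ is the ideal generated by all the partial derivatives.
\end{theorem}

\begin{proof}
Let $\psi^m$ be the endomorphism $e^\nu\mapsto e^{m\nu}$ of $R$. For a prime $p$ we have $\psi^p(f)\equiv f^p$ modulo $pR$. So the Jacobian matrix of $\psi^p$ is divisible by $p$. By the chain rule, that of $\psi^\kappa$ is divisible by $\kappa$. Since $\Psi=\kappa^{-1}\psi^\kappa(\chi_U)$, we get $\partial\Psi/\partial x_i\in R$.

Let $t\in T_\kappa^{\rm reg}$ and $\zeta=t^\kappa$. The long roots form an irreducible root system of rank $r$, and they take the value $1$ at $\zeta$. So $\zeta$ is central in the simple subgroup $G_l$ that they define, and is fixed by its Weyl group $W_l$. Therefore $\sum m_\nu e^\nu(\zeta)\,\nu$ and $\sum m_\nu e^\nu(\zeta)\,\nu\otimes\nu$ are $W_l$-invariant. The first is zero, and the second is a multiple $u(t)$ of the invariant form. That is,
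\[ \nabla_l\Psi(t)=0,\qquad \big(\nabla_l\nabla_m\Psi(t)\big)_{l,m}=\kappa\,u(t)\,C . \]
The matrix $X$ is invertible at $t$. So all the $\partial\Psi/\partial x_i$ vanish at $t$. By Lemma \ref{basic}(b) and (c), they lie in $I$. Also, the Hessian of $\Psi$ in the coordinates $x_i$ equals $\kappa u(t)G^{-1}$ at $t$. Hence $\Phi(\partial\Psi/\partial x_i)$ is $u$ times the $i$-th standard basis vector. In particular $u\in\sR$.

To compute $u(t)$, decompose $U$ into irreducible $G_l$-modules. Then $u(t)$ is the sum of their Dynkin indices, each multiplied by the scalar by which $\zeta$ acts.
\begin{itemize}
\item If $\fg$ is simply laced, $u(t)$ is $d$ times a root of unity.
\item For $B_r$ we have $G_l=D_r$, and $u(t)=\pm2$.
\item For $G_2$ we have $G_l=A_2$ and $U=\mathbf3\oplus\bar{\mathbf3}\oplus\mathbf1$. So $u(t)\in\{2,-1\}$.
\item For $F_4$ we have $G_l=D_4$ and $U=\mathbf8_v\oplus\mathbf8_s\oplus\mathbf8_c\oplus\mathbf1\oplus\mathbf1$. So $u(t)\in\{6,-2\}$.
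\end{itemize}
The determinant of multiplication by $u$ on $\sR$ is the product of these values. It is therefore a unit of $\bz[1/d]$, and $u$ is a unit of $\sR[1/d]$. The first claim now follows from Theorem \ref{jacobian}.

Thus $IR'=(\partial\Psi)+I^2R'$. By Nakayama's lemma there is $g\equiv1\pmod{IR'}$ with $gI\subset(\partial\Psi)$. This gives the product decomposition, and shows that $R'[1/g]/(\partial\Psi)=\sR[1/d]$. Finally, $(\partial\widetilde\Psi)$ is generated by $gz-1$, $y$ and the $\partial\Psi/\partial x_i$.
\end{proof}

\section{The charge group}

We return to an arbitrary standard $\sigma$, and allow all $\kappa\geq1$. Put
\[ q=e^\vartheta,\qquad [\kappa]=1+q+\dots+q^{\kappa-1}. \]

\begin{lemma}\label{string}
We have $I_{c,\sigma}=\chi([\kappa]S)$.
\end{lemma}

\begin{proof}
Write $s=s_\vartheta$. The map $\mathsf J$ kills $S^s$, and $\mathsf J([\kappa]S)=\chi([\kappa]S)$. By \eqref{unshifted}, it suffices to show that
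\[ S^s+S^{\tilde s}=S^s+[\kappa]S . \]
We check this on one coset of $\bz\vartheta$ in $P$ at a time. For $\nu$ in the coset, write $e^\nu=Z_j$, where $j=\langle\nu,\check\vartheta\rangle$. Then $j$ runs through one class modulo $2$, and
\[ sZ_j=Z_{-j},\qquad \tilde sZ_j=Z_{2\kappa-j},\qquad qZ_j=Z_{j+2}. \]
We have the identities
\begin{align*}
Z_j+Z_{2\kappa-j}&=(Z_j+Z_{-j})+(q-1)[\kappa]Z_{-j},\\
Z_\kappa&=[\kappa]Z_{2-\kappa}-(Z_{2-\kappa}+Z_{4-\kappa}+\dots+Z_{\kappa-2}),
\end{align*}
the second when $\kappa$ has the parity of the coset. They show that $S^{\tilde s}\subset S^s+[\kappa]S$.

The first identity also shows that, modulo $S^s+S^{\tilde s}$, the element $[\kappa]Z_j$ does not depend on $j$. According to the parity we may take $j=1-\kappa$ or $j=2-\kappa$. In the first case $[\kappa]Z_j\in S^s$. In the second case $[\kappa]Z_j\in S^s+S^{\tilde s}$ by the second identity.
\end{proof}

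Let $\bar S=S\otimes_R\bz$, where $R\to\bz$ is the dimension. This ring is a free $\bz$-module with basis $\{a_j\}$. The polynomial $\prod_{w\in W}(X-e^{w\vartheta})\in R[X]$ maps to $(X-1)^{|W|}$, so $\eta=q-1$ is nilpotent in $\bar S$.

By Lemma \ref{dual}, the coordinates of $[\kappa]$ in the basis $\{a_j\}$ are the elements $\chi([\kappa]b_j)$. By Lemma \ref{string} they generate $I_{c,\sigma}$. So the image of $I_{c,\sigma}$ in $\bz$ is $n(\kappa)\bz$, where $n(\kappa)$ is the largest integer dividing $[\kappa]$ in $\bar S$. This integer exists because $[\kappa]-\kappa$ is nilpotent, so that $[\kappa]\neq0$. (Compare the use of generating varieties in \cite{D1}.)

\begin{lemma}\label{exponent}
Let $p$ be a prime, and let $\nu(\kappa)$ be the exponent of $p$ in $n(\kappa)$.

{\rm(a)} If $p\nmid m$, then $\nu(m\kappa)=\nu(\kappa)$.

{\rm(b)} If $\nu(\kappa)\geq1$, then $\nu(p\kappa)=\nu(\kappa)+1$.

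{\rm(c)} If $\nu(\kappa)=0$, then $\nu(p\kappa)\leq1$.
\end{lemma}

\begin{proof}
Put $z=q^\kappa-1=\eta[\kappa]$, which is nilpotent. Then
\[ [m\kappa]=[\kappa]\sum_{i=1}^m\binom miz^{i-1}. \]
If $p\nmid m$, the sum is a unit of $\bar S\otimes\bz_{(p)}$. This proves (a). For $m=p$ we get
\begin{equation}\label{pstep} [p\kappa]=[\kappa]\,(pu+z^{p-1}),\qquad\text{with $u-1$ nilpotent.} \end{equation}
If $\nu(\kappa)\geq1$, then $z\in p\eta\bar S$. So the second factor is $p$ times a unit, which proves (b).

For (c), suppose that $[p\kappa]\in p^2\bar S$. By \eqref{pstep},
\begin{equation}\label{descent} p[\kappa]\in p^2\bar S+\eta[\kappa]^p\bar S . \end{equation}
Let $F^j=\bar S\cap\eta^j(\bar S\otimes\bq)$. These are ideals, with $\eta F^j\subset F^{j+1}$ and $\bar S/F^j$ torsion-free. Also $F^0=\bar S$, and $F^j=0$ for large $j$.

Suppose that $[\kappa]\in p\bar S+F^j$. By the binomial theorem, $[\kappa]^p\in p^2\bar S+F^j$. So \eqref{descent} gives $p[\kappa]\in p^2\bar S+F^{j+1}$, and hence $[\kappa]\in p\bar S+F^{j+1}$. By induction on $j$ we get $[\kappa]\in p\bar S$, contrary to the assumption.
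\end{proof}

\begin{theorem}\label{charge}
We have $n(\kappa)=\kappa/\gcd(\kappa,y)$, with $y$ as in Theorem C. For $c\geq1$,
\[ \Tor^R_j(\sR_{c,\sigma},\bz)\simeq(\bz/n(\kappa)\bz)^{\binom{r-1}{j}} . \]
\end{theorem}

\begin{proof}
Fix a prime $p$, and let $v_p$ be the $p$-adic valuation. Note that $\nu(1)=0$. Let $a\geq1$ be the least integer with $p\mid n(p^a)$; its existence is shown below. By Lemma \ref{exponent},
\[ \nu(\kappa)=\max\{0,\,v_p(\kappa)-a+1\}. \]
So we must show that $a-1=v_p(y)$.

The prime $p$ divides $n(\kappa)$ if and only if the kernel of $R\to\bz/p\bz$ contains a minimal prime of $I_{c,\sigma}$. By Lemma \ref{basic}, the minimal primes are the kernels of evaluation at the points of $T_\kappa^{\rm reg}$. The identity of $T$ is fixed by $W$, and a root of unity is congruent to $1$ modulo a prime above $p$ if and only if it has $p$-power order. Hence $p\mid n(\kappa)$ if and only if $T_\kappa$ contains a regular element of $p$-power order. Also, by Lemma \ref{basic}, $T_\kappa^{\rm reg}$ is nonempty if and only if $\kappa\geq\check h$. Now take $\kappa$ to be a power of $p$.

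\vskip1ex
{\bf Case 1:} \emph{$Q/(Q\cap M)$ is a $p$-group.} This holds for all $p$ if $\fg$ is simply laced, since then $Q\subset M$. Otherwise it holds exactly when $p$ is the ratio $\ell$ of the squared root lengths. The prime-to-$p$ part of any $t\in T_\kappa$ is then central. So $t$ is regular if and only if its $p$-part is. Thus $p\mid n(\kappa)$ if and only if $\kappa\geq\check h$.

\vskip1ex
{\bf Case 2:} \emph{$\fg$ is not simply laced and $p\neq\ell$.} Here $\sigma=1$ and $Q/M$ is an $\ell$-group. For elements of $p$-power order we may therefore replace $M$ by $Q$ in the definition of $T_\kappa$. This amounts to taking for $\vartheta$ the highest short root, for which $\langle\rho,\check\vartheta\rangle=h-1$. By Case 1 applied to the corresponding twisted algebra, $p\mid n(\kappa)$ if and only if $\kappa\geq h$.

\vskip1ex
If $\fg$ is simply laced, then $\check h=h$. For $B_r$, $F_4$ and $G_2$ the pair $(\check h,h)$ is $(2r-1,2r)$, $(9,12)$ and $(4,6)$ respectively, and no power of $\ell$ lies in the interval $[\check h,h)$. So, outside type $C_r$, the number $p^{a-1}$ is the largest power of $p$ not exceeding $h-1$. For $C_r$ we have $(\check h,h)=(r+1,2r)$. The same description holds for odd $p$, while $2^{a-1}$ is the largest power of $2$ not exceeding $r$. In all cases $a-1=v_p(y)$.

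Finally, by Theorem \ref{main}, the Koszul complex on $r$ generators $f_1,\dots,f_r$ of $I_{c,\sigma}$ is a free resolution of $\sR_{c,\sigma}$. After a change of generators by an element of $GL_r(\bz)$, their images in $\bz$ are $n(\kappa),0,\dots,0$. The Koszul complex of these integers has the stated homology.
\end{proof}

\end{document}
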